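\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ds}{\partial_\sigma}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title{Generic collision of anti-parallel vortex filaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study collisions in the model of Klein, Majda, Damodaran and Zakharov for almost parallel vortex filaments. For mirror-symmetric pairs with opposite circulations, we prove that an open and dense set of data, in every Sobolev space $H^s$ of integer order $s\geq1$, leads to a collision in finite time. In particular, there are arbitrarily small, smooth, compactly supported perturbations of the straight pair that collide. We also follow Crow's instability from $t=-\infty$ up to a collision at a single point. In the last part we construct collisions for any number of filaments, with arbitrary circulations and arbitrary positions at infinity.
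\end{abstract}

\maketitle

\section{Introduction}

In the model of Klein, Majda and Damodaran \cite{KMD} and Zakharov \cite{Za}, $N$ almost parallel vortex filaments are the graphs of maps $\Psi_j(t,\cdot):\R\to\C$ that satisfy
\begin{equation}\label{KMD}
i\dt\Psi_j+\alpha_j\Gamma_j\ds^2\Psi_j+\sum_{k\neq j}\Gamma_k\frac{\Psi_j-\Psi_k}{|\Psi_j-\Psi_k|^2}=0,\qquad 1\leq j\leq N.
\end{equation}
The numbers $\Gamma_j\neq0$ are the circulations and the $\alpha_j>0$ are core parameters. Solutions $(z_j(t))$ that do not depend on $\sigma$ are straight filaments moving like planar point vortices. We consider solutions with $\Psi_j(t)-z_j(t)\in H^1(\R)$, which are therefore parallel at infinity.

The Cauchy problem was studied by Kenig, Ponce and Vega \cite{KPV} and by Banica and Miot \cite{BM}, who found collisions around a stationary polygon. Jerrard and Smets \cite{JS} derived the system from the Gross--Pitaevskii equation. The closest work to ours is that of Banica, Faou and Miot \cite{BFM2}. By truncating self-similar profiles of large slope, introduced in \cite{BFM1}, they constructed particular colliding configurations for an anti-parallel pair and for rotating regular polygons. These are large and non-smooth perturbations of straight filaments, and nothing is asserted about nearby data. We show that collision is the generic behavior of the symmetric pair, and that it occurs for general systems with no symmetry.

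\subsection{The anti-parallel pair}
Let $N=2$, $\Gamma_1=-\Gamma_2$ and $\alpha_1=\alpha_2$. After scaling, $\Gamma_1=2$ and $\alpha_1=1/2$. As in \cite{Za,BFM2}, we impose the mirror symmetry $\Psi_2=-\overline{\Psi}_1$, under which \eqref{KMD} becomes
\begin{equation}\label{eqpsi}
i\dt\Psi_1+\ds^2\Psi_1-\frac1{\re\Psi_1}=0.
\end{equation}
The straight pair is $\Psi_1=1-it$. Writing $\Psi_1=1-it-Z$ with $Z=U+iV$, we get
\begin{equation}\label{eqZ}
\dt U=-\ds^2V,\qquad \dt V=\ds^2U+f(U),\qquad f(U)=\frac U{1-U}.
\end{equation}
The distance between the filaments at height $\sigma$ is $2(1-U)$. For an integer $s\geq1$, the phase space is the open set
$$\X^s=\{Z\in H^s(\R,\C):\ \sup\re Z<1\}.$$
Each $Z_0\in\X^s$ generates a unique maximal solution $Z\in C([0,T^*),\X^s)$, and the energy
$$E=\frac12\int|\ds Z|^2-\int F(U),\qquad F(U)=-U-\log(1-U),$$
is conserved. We say that the solution \emph{collides} if $T^*<\infty$ and $U(t)$ converges uniformly, as $t\to T^*$, to a function that takes the value $1$. The distance between the filaments is then continuous on $[0,T^*]\times\R$ and vanishes somewhere at time $T^*$.

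In the linearization of \eqref{eqZ} at $Z=0$, a frequency $0<|\xi|<1$ grows at the rate
$$\lambda(\xi)=|\xi|\sqrt{1-\xi^2},$$
whose maximum $1/2$ is reached at $\xi_0=1/\sqrt2$. This is Crow's instability \cite{Cr}. Numerical computations indicate that it ends in a collision, see \cite{KMD}, \cite[Ch.~7]{MB} and, for a related model, \cite{IV}. To our knowledge this has not been proved. Our main result is the following.

\begin{theorem}\label{thm:generic}
Let $s\geq1$ be an integer. The set of data whose solution collides contains an open and dense subset of $\X^s$.
\end{theorem}

Since $\overline{Z}(-t)$ is a solution whenever $Z(t)$ is, generic data collide in both directions of time. The proof is based on an explicit criterion.

\begin{theorem}\label{thm:crit}
Let $Z_0=U_0+iV_0\in\X^1$, with $U_0=\ds w_0$ for some $w_0\in L^2(\R)$. Assume that
\begin{equation}\label{crit}
\int\Big(\ds U_0+\frac{w_0}2\Big)^2+\int\Big(\ds V_0+\frac{w_0}2\Big)^2<\int\big(2F(U_0)-U_0^2\big).
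\end{equation}
Then all solutions with data in some $H^1$ neighborhood of $Z_0$ collide.
\end{theorem}

\begin{corollary}\label{cor}
For every $s\geq 1$ there are data $Z_0\in C_c^\infty(\R)$, arbitrarily small in $H^s$, that satisfy \eqref{crit} and hence collide.
\end{corollary}

These statements do not locate the collision. We can do so for an infinite-dimensional family of solutions on the unstable manifold of the straight pair.

\begin{theorem}\label{thm:crow}
Let $\rho\geq0$ be a nonzero, even, continuous function with compact support in the band $\{\xi\in(-1,1):\lambda(\xi)>1/4\}$. Let
$$Z_{\rm lin}(t,\sigma)=\int\Big(1+i\frac{\lambda(\xi)}{\xi^2}\Big)e^{\lambda(\xi)t}\cos(\xi\sigma)\rho(\xi)\,d\xi.$$
There is a unique maximal solution $Z$ of \eqref{eqZ} with $\|Z-Z_{\rm lin}\|_{H^s}=o(e^{t/2})$ as $t\to-\infty$, for all $s$. It is smooth on its interval of existence $(-\infty,T)$, we have $T<\infty$, and $Z\in C((-\infty,T],H^1)$. Moreover, for some $c>0$ and all $t\leq T$, $\sigma\in\R$,
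\begin{equation}\label{bounds}
\re\Psi_1(t,\sigma)\geq c\min(1,T-t+\sigma^2),\qquad \re\Psi_1(t,0)\leq\sqrt{T-t}.
\end{equation}
In particular, the filaments meet at time $T$ at $\sigma=0$ and nowhere else. Finally, $|\ds^2\Psi_1(t,0)|\to\infty$ as $t\to T$.
\end{theorem}

\begin{remark}
The main term in \cite{BFM2} is $\sqrt t\,u(\sigma/\sqrt t)$, where $u'(0^+)=-u'(0^-)\neq0$, as observed in \cite{BFM1}. Those filaments have a corner at all times. The second derivative of this term contains the Dirac mass $2u'(0^+)\delta_{\sigma=0}$, which is absent from the equation for the remainder in the arXiv version of \cite{BFM2}. The function constructed there thus solves \eqref{eqpsi} for $\sigma\neq0$, with a point source at $\sigma=0$. All the solutions in the present paper satisfy the equations on the whole line.
\end{remark}

\begin{remark}
Theorem \ref{thm:generic} concerns the mirror-symmetric class; we do not treat perturbations that break this symmetry. The upper bound in \eqref{bounds} is the self-similar rate proposed in \cite{Za,KMD}; we do not prove a matching lower bound.
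\end{remark}

\subsection{The case of arbitrary configurations}
Our second purpose is to remove the assumptions of \cite{BM,BFM2} on the circulations and on the geometry. In the next statement, as in \cite{BFM2}, the collision is placed at $t=0$. The symmetry $\Psi_j(t)\mapsto\overline{\Psi}_j(-t)$ turns it into a collision in forward time.

\begin{theorem}\label{thm:N}
Let $N\geq2$, $\Gamma_j\neq0$ and $\alpha_j>0$ be arbitrary, and let $(z_j)$ be any point vortex solution defined near $t=0$. There are $c,C>0$ such that, for all small $\eps>0$, system \eqref{KMD} has a solution on $(0,\eps^2]\times\R$ with $\Psi_j-z_j\in C([0,\eps^2],H^1)$ and, for $j\neq k$,
$$c\min\Big(1,\frac{\sqrt t+|\sigma|}\eps\Big)\leq|\Psi_j-\Psi_k|(t,\sigma)\leq C\min\Big(1,\frac{\sqrt t+|\sigma|}\eps\Big).$$
In particular, all the filaments meet at $(t,\sigma)=(0,0)$.
\end{theorem}

Here we claim only $H^1$ regularity, and no stability.

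\medskip

The paper is organized as follows. Section \ref{sec:generic} proves Theorems \ref{thm:generic} and \ref{thm:crit}. The function $U$ solves an equation of Boussinesq type, and we use Levine's concavity method \cite{Le}, applied to such equations in \cite{KL,Sa}. The new point is an identity that is sharp at the maximal growth rate $1/2$, and therefore detects small data. Section \ref{sec:crow} proves Theorem \ref{thm:crow} by an expansion with positive coefficients, in the spirit of Pringsheim's theorem and of blow-up proofs by Fourier positivity such as \cite{Mo}. Section \ref{sec:N} proves Theorem \ref{thm:N}. It combines a time-weighted fixed point like that of \cite{BFM2} with the focusing of free Gaussians used in \cite{BM,BFM1}. The technical lemmas are proved in the last section.

\medskip

\textbf{Notation.} We write $\|\cdot\|$ for the norm of $L^2(\R)$, and normalize the Fourier transform by $\phi(\sigma)=\int\hat\phi(\xi)e^{i\xi\sigma}d\xi$. The letters $c,C$ stand for positive constants whose values may vary.

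\section{Proof of Theorems \ref{thm:generic} and \ref{thm:crit}}\label{sec:generic}

\subsection{The concavity framework}
We first recall the local theory. Equation \eqref{eqZ} reads $i\dt Z+\ds^2Z+f(U)=0$. For $d>0$, the map $U\mapsto f(U)$ is Lipschitz on bounded subsets of $\{U\in H^s:\sup U\leq1-d\}$. Duhamel's formula then gives existence, uniqueness and continuous dependence, and by Moser's inequality $T^*$ does not depend on $s$. Conservation of energy follows by approximation with smooth data. Since $\|f(U)\|_{H^1}\leq d^{-2}\|U\|_{H^1}$ when $\sup U\leq 1-d$, Gronwall's lemma gives
\begin{equation}\label{alt}
T^*<\infty\quad\Longrightarrow\quad\limsup_{t\to T^*}\,\sup_\sigma U(t,\sigma)=1.
\end{equation}

The argument relies on the function
$$Q(x)=xf(x)-3F(x)+\frac{x^2}2,\qquad Q'(x)=\frac{x^3}{(1-x)^2},\qquad x<1.$$
As $Q(0)=0$, we have $Q\geq0$. Moreover,
\begin{equation}\label{Q}
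Q(x)\geq\frac{x^4}9\ \text{ if }|x|\leq\frac12,\qquad \frac1{1-x}\leq CQ(x)\ \text{ if }\frac12\leq x<1.
\end{equation}
In particular $|f(x)|\leq2|x|+CQ(x)$ for all $x<1$.

A \emph{decomposition} of $Z_0\in\X^1$ is a pair of real functions $(w_0,h)\in H^2\times H^1$ such that $U_0=\ds w_0+h$. We set $\delta=\|h\|_{H^1}$. By taking for $h$ the low frequencies of $U_0$, one can make $\delta$ as small as desired. Given a decomposition, let
\begin{equation}\label{w}
w(t)=w_0-\int_0^t\ds V(t')\,dt',\qquad\text{so that}\quad\ds w=U-h.
\end{equation}
We define
$$I=\|w\|^2,\qquad J=\frac{I'}2=\int(U-h)V,\qquad K=J-\frac I2-2E,$$
and $D_U=\|\ds U+w/2\|$, $D_V=\|\ds V+w/2\|=\|\dt w-w/2\|$. Expanding the squares, we find
\begin{equation}\label{squares}
D_U^2=\|\ds U\|^2-\|U\|^2+\int hU+\frac I4,\qquad D_V^2=\|\ds V\|^2-J+\frac I4.
\end{equation}
If $h=0$, this gives $K=\int(2F(U)-U^2)-D_U^2-D_V^2$. Hence \eqref{crit} means that $K(0)>0$.

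\begin{lemma}\label{lem:virial}
There are absolute constants $C_0,\delta_*>0$ such that, if $\delta<\delta_*$, the function $K_*=K-C_0\delta\sqrt{1+I}$ satisfies
\begin{equation}\label{virial}
K_*'\geq\frac32K_*+\frac94D_V^2+\frac12\int Q(U)\qquad\text{on }[0,T^*).
\end{equation}
\end{lemma}

\begin{proof}
Since $Z$ is continuous in $H^1$ and of class $C^1$ in $H^{-1}$, the function $J$ is $C^1$, and
$$J'=\|\ds V\|^2-\|\ds U\|^2+\int Uf(U)+\int\big(\ds h\,\ds U-hf(U)\big).$$
We have $K'-\frac32K=J'-\frac52J+\frac34I+3E$. Inserting the expression of $E$ and using \eqref{squares}, we obtain the identity
\begin{equation}\label{identity}
K'=\frac32K+\frac52D_V^2+\frac12D_U^2+\int Q(U)+\mathcal E,
\end{equation}
where $\mathcal E=\int(\ds h\,\ds U-hf(U)-\frac12hU)$.

Let $S=\sqrt{1+I}$ and $\delta\leq1$. We have $\|\ds U\|\leq D_U+S/2$ and
$$\|U\|^2=\int(\ds w+h)U\leq S\|\ds U\|+\delta\|U\|,$$
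so $\|U\|_{H^1}\leq C(D_U+S)$. Therefore, for small $\delta$ and some absolute $C_0$,
$$|\mathcal E|\leq C\delta\Big(D_U+S+\int Q(U)\Big)\leq\frac12D_U^2+\frac12\int Q(U)+\frac{C_0}4\delta S.$$
Next, $S'\leq\|\dt w\|\leq D_V+S/2$. Hence \eqref{identity} yields
$$K_*'\geq\frac32K_*+\frac52D_V^2+\frac12\int Q(U)+\frac34C_0\delta S-C_0\delta D_V.$$
Since $C_0\delta D_V\leq\frac14D_V^2+C_0^2\delta^2$ and $S\geq1$, the lemma follows if also $C_0\delta\leq3/4$.
\end{proof}

From now on all decompositions satisfy $\delta<\delta_*$.

\begin{lemma}\label{lem:blowup}
Assume that $K_*(\tau)>0$ for some $\tau\in[0,T^*)$. Then the time of existence is finite for all data in an $H^1$ neighborhood of $Z_0$.
\end{lemma}

\begin{proof}
For data near $Z_0$ we keep the same $w_0$ and let $h$ vary. By continuous dependence, the conditions $\delta<\delta_*$, $T^*>\tau$ and $K_*(\tau)>0$ persist. So it suffices to consider $Z_0$ itself.

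Suppose that $T^*=\infty$. By \eqref{virial}, $K_*\to+\infty$. Let
$$P=J-\frac I2=\int w\Big(\dt w-\frac w2\Big).$$
For large $t$ we have $P\geq K_*+2E\geq\frac{17}{18}K_*>0$. Then $I>0$ and $D_V^2\geq P^2/I$. As $I'=I+2P$, we get from \eqref{virial}
$$\frac{K_*'}{K_*}\geq\frac32+\frac{17}8\frac PI\geq\frac{17}{16}\frac{I'}I.$$
It follows that $I'\geq K_*\geq cI^{17/16}$ for all large $t$. No positive function satisfies this on a half-line.
\end{proof}

We need three more lemmas. The first one shows that a finite time of existence always corresponds to a true collision.

\begin{lemma}\label{lem:end}
If $Z_0\in\X^1$ and $T^*<\infty$, then the solution collides.
\end{lemma}

The second one provides small wave packets for which $K$ becomes large.

\begin{lemma}\label{lem:packet}
There are $c_0>0$ and constants $C,C_s$ with the following property. For each $\eta\in(0,1)$ and all sufficiently large $\tau$, there is a datum $\tilde Z_0\in C_c^\infty\cap\X^1$, with a decomposition $(\tilde w_0,0)$, whose solution exists on $[0,\tau]$ and satisfies
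$$\|\tilde Z_0\|_{H^s}\leq C_s\eta,\qquad\tilde K(0)>0,\qquad\tilde K(\tau)\geq c_0\eta^2e^\tau,\qquad\tilde I(\tau)\leq Ce^\tau.$$
\end{lemma}

The third one says that distant perturbations do not interact.

\begin{lemma}\label{lem:sum}
Let $Z,\tilde Z\in C([0,\tau],\X^1)$ be solutions with decompositions $(w_0,h)$ and $(\tilde w_0,0)$. For large $R$, the solution $Z^R$ with datum $Z_0+\tilde Z_0(\cdot-R)$ exists on $[0,\tau]$. For the decomposition $(w_0+\tilde w_0(\cdot-R),h)$ we have, as $R\to\infty$,
$$I^R(\tau)\to I(\tau)+\tilde I(\tau),\qquad K^R(\tau)\to K(\tau)+\tilde K(\tau).$$
\end{lemma}

These three lemmas are proved in Section \ref{sec:tech}.

\subsection{Proof of Theorems \ref{thm:generic} and \ref{thm:crit} completed}\mbox{}

\medskip
\textbullet\ \textbf{The criterion.} Under \eqref{crit}, the decomposition $(w_0,0)$ gives $K_*(0)=K(0)>0$. Theorem \ref{thm:crit} follows from Lemmas \ref{lem:blowup} and \ref{lem:end}. Corollary \ref{cor} then follows from Lemma \ref{lem:packet}.

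\medskip
\textbullet\ \textbf{Density.} Let $\mathcal O$ be the interior in $\X^s$ of the set $\{T^*<\infty\}$. By Lemma \ref{lem:end}, we only have to prove that $\mathcal O$ is dense. An open set that contains no datum with $T^*=\infty$ is included in $\mathcal O$. It is therefore enough to show that every $Z_0\in\X^s$ with $T^*=\infty$ belongs to the closure of $\mathcal O$.

Fix a decomposition of such a $Z_0$. By Lemma \ref{lem:blowup}, $K_*\leq0$ for all times. Hence
$$I'=I+2K+4E\leq I+C\sqrt{1+I},$$
so that $I(t)\leq Ce^t$. Moreover $(e^{-t}I)'=e^{-t}(2K+4E)$ and $I\geq0$, which forces
$$\limsup_{t\to\infty}e^{-t}K(t)\geq0.$$
Let $\eta\in(0,1)$. There are thus arbitrarily large $\tau$ with $K(\tau)\geq-\frac12c_0\eta^2e^\tau$. For such a $\tau$, we take $\tilde Z_0$ from Lemma \ref{lem:packet} and apply Lemma \ref{lem:sum}:
$$\lim_{R\to\infty}K_*^R(\tau)\geq\frac{c_0}2\eta^2e^\tau-Ce^{\tau/2},$$
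with $C$ independent of $\tau$. We choose $\tau$ so that the right-hand side is positive, and then $R$ large. By Lemma \ref{lem:blowup}, $Z_0+\tilde Z_0(\cdot-R)\in\mathcal O$. Its distance to $Z_0$ in $H^s$ is at most $C_s\eta$, and $\eta$ is arbitrary. \qed

\section{Proof of Theorem \ref{thm:crow}}\label{sec:crow}

\subsection{An expansion with positive coefficients}
Let $\lambda_0>1/4$ be the minimum of $\lambda$ on the support of $\rho$. For a measure $m$ in the variables $(\Lambda,\xi)$ we write
$$\mathcal Lm(t,\sigma)=\int e^{\Lambda t+i\xi\sigma}\,dm(\Lambda,\xi).$$
Let $\mu_1$ be the image of $\rho\,d\xi$ under $\xi\mapsto(\lambda(\xi),\xi)$, and let $\tilde\mu_1=\Lambda\xi^{-2}\mu_1$. For $n\geq2$ we set
$$\nu_n=\sum_{j=2}^n\ \sum_{n_1+\dots+n_j=n}\mu_{n_1}*\dots*\mu_{n_j},\qquad\mu_n=\frac{\xi^2}{\Delta}\nu_n,\qquad\tilde\mu_n=\frac\Lambda\Delta\nu_n,$$
where $n_1,\dots,n_j\geq1$ and $\Delta=\Lambda^2+\xi^4-\xi^2$. By induction, the measures of index $n$ are even in $\xi$ and supported in
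\begin{equation}\label{supp}
n\lambda_0\leq\Lambda\leq n/2,\qquad|\xi|\leq n.
\end{equation}
For $n\geq2$ we have $\xi^2\leq(\Lambda^2+\xi^4)/(2\Lambda)\leq(\Lambda^2+\xi^4)/(4\lambda_0)$ on this set, so $\Delta\geq c(\Lambda^2+\xi^4)$. Thus all the measures are finite and \emph{nonnegative}, and
\begin{equation}\label{gain}
(1+\Lambda)(\mu_n+\tilde\mu_n)\leq C\nu_n,\qquad n\geq2.
\end{equation}
Let $U_n=\mathcal L\mu_n$ and $V_n=\mathcal L\tilde\mu_n$. These functions are real, $U_1+iV_1=Z_{\rm lin}$, and with $\nu_1=0$,
\begin{equation}\label{hier}
\dt U_n=-\ds^2V_n,\qquad\dt V_n=\ds^2U_n+U_n+\mathcal L\nu_n.
\end{equation}

We write $\phi\preceq\psi$ when $0\leq\hat\phi\leq\hat\psi$. This implies $\|\phi\|_{L^\infty}=\phi(0)\leq\psi(0)$ and $\|\phi\|\leq\|\psi\|$. By \eqref{gain}, the partial sums $S_n=U_1+\dots+U_n$ satisfy, for $n\geq2$ and every $t$,
\begin{gather}
S_n\preceq U_1+C\sum_{j=2}^nS_{n-1}^j,\qquad V_n\preceq C\sum_{j=2}^nS_{n}^j,\label{dom1}\\
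\dt S_n\preceq\frac12U_1+C\sum_{j=2}^nS_n^j.\label{dom2}
\end{gather}
In particular, by induction, $S_n(t)\in L^2$ and $\|S_n(t)\|\to0$ as $t\to-\infty$.

Consider the nondecreasing function
$$M(t)=\sum_{n\geq1}U_n(t,0)\in(0,\infty],\qquad\text{and let}\quad T=\sup\{t:M(t)<1\}.$$
When $U_1(t,0)$ is small, \eqref{dom1} gives $S_n(t,0)\leq2U_1(t,0)$ by induction, so $T>-\infty$. Since $U_1(t,0)\to\infty$ as $t\to\infty$, we have $T<\infty$. By monotone convergence, $M(T)\leq1$. We claim that
\begin{equation}\label{MT}
M(T)=1.
\end{equation}
Indeed, by \eqref{dom2}, $y=S_n(\cdot,0)$ satisfies $y'\leq y/2+Cy^2/(1-y)$ as long as $y<1$. If $M(T)<1$, then $y\leq(1+M(T))/2$ on an interval $[T,T+\eps]$ independent of $n$. This contradicts the definition of $T$. From \eqref{supp} and \eqref{MT} we also get
\begin{equation}\label{Mexp}
M(t)\leq e^{-\lambda_0(T-t)},\qquad t\leq T.
\end{equation}

For $t<T$, \eqref{dom2} gives $\|\dt S_n\|\leq\frac12\|U_1\|+C\frac M{1-M}\|S_n\|$. Fix $t'<T$. By Gronwall's lemma on $(-\infty,t']$ and \eqref{Mexp}, $\|S_n(t')\|$ is bounded in $n$. So are $\|U_n(t')\|$ and, by \eqref{dom1}, $\|V_n(t')\|$. Then \eqref{supp} and positivity yield, for $t\leq t'$,
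$$\|\dt^a\ds^bU_n(t)\|+\|\dt^a\ds^bV_n(t)\|\leq C(t')\,n^{a+b}e^{-n\lambda_0(t'-t)}.$$
Hence $Z=\sum(U_n+iV_n)$ converges in $C^\infty((-\infty,T),H^s)$ for all $s$, and
$$\|Z-Z_{\rm lin}\|_{H^s}=O(e^{2\lambda_0t})=o(e^{t/2})\quad\text{as }t\to-\infty.$$
We have $|U|\leq M<1$, and $\sum\mathcal L\nu_n=\sum_{j\geq2}U^j=f(U)-U$ by absolute convergence. Summing \eqref{hier}, we see that $Z$ solves \eqref{eqZ}.

If $\tilde Z$ is another solution with the same asymptotics, $y=\|Z-\tilde Z\|^2$ satisfies $y'\leq(1+Ce^{t/4})y$ and $y=o(e^t)$ near $-\infty$. Thus $y=0$, which proves uniqueness.

\subsection{Behavior at the collision}
Let $\mu=\sum\mu_n$.

\medskip
\textbullet\ \textbf{Pointwise bounds.} By \eqref{MT}, $U=\mathcal L\mu$ is continuous on $(-\infty,T]\times\R$ and $U(T,0)=1$. By positivity,
$$1-U(t,\sigma)\geq1-M(t)+\int e^{\lambda(\xi)t}(1-\cos\xi\sigma)\rho(\xi)\,d\xi.$$
For $t\geq T-1$ the integral is at least $c\min(1,\sigma^2)$. Together with \eqref{Mexp}, this gives the first bound in \eqref{bounds}.

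Next, $\Lambda^2+\xi^4\geq2\Lambda\xi^2$ gives $2\Lambda\mu_n\leq\Lambda\tilde\mu_n+\xi^2\mu_n$ for all $n\geq1$. Therefore
$$2M'(t)\leq(\dt V-\ds^2U)(t,0)=f(M(t))\leq\frac1{1-M(t)}.$$
Integrating $2M'(1-M)\leq1$ from $t$ to $T$, we get $(1-M(t))^2\leq T-t$. This is the second bound.

\medskip
\textbullet\ \textbf{Continuity in $H^1$.} On $[T-1,T)$, \eqref{bounds} gives $\int F(U)\leq C(1+\|U\|^2)$. By conservation of energy,
$$\frac d{dt}\|U\|^2=2\int\ds U\ds V\leq\|\ds Z\|^2\leq C(1+\|U\|^2).$$
So $\|U\|$ and $\|\ds Z\|$ are bounded. Let $\zeta$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. On its support $|f(U)|\leq C|U|$, hence
$$\frac12\frac d{dt}\|\zeta V\|^2=\int\big(\zeta^2Vf(U)-\ds(\zeta^2V)\ds U\big)\leq C(1+\|\zeta V\|).$$
Thus $\|\zeta V\|$ is bounded, and $Z$ is bounded in $H^1$. Since $\hat U$ and $\hat V$ are nonnegative and nondecreasing in $t$, $Z(t)$ converges in $H^1$ as $t\to T$.

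\medskip
\textbullet\ \textbf{Blow-up of the second derivative.} We have
$$\ds^2\Psi_1(t,0)=\int(\xi^2+i\Lambda)e^{\Lambda t}d\mu.$$
If the modulus does not tend to infinity, then $c_1=\int\Lambda e^{\Lambda T}d\mu$ and $c_2=\frac12\int\xi^2e^{\Lambda T}d\mu$ are finite and positive. By \eqref{MT} and dominated convergence,
$$a_\eps(t,\sigma):=\frac{1-U(T+\eps^2t,\eps\sigma)}{\eps^2}=\int\frac{1-e^{\eps^2\Lambda t}\cos(\eps\xi\sigma)}{\eps^2}\,e^{\Lambda T}d\mu$$
tends to $c_1|t|+c_2\sigma^2$ as $\eps\to0$, locally uniformly on $\{t<0\}$. Now \eqref{eqZ} gives $\eps^2(\dt^2+\ds^4)a_\eps=\ds^2(1/a_\eps)$. In the limit, $\ds^2(c_1|t|+c_2\sigma^2)^{-1}=0$, which is false. \qed

\section{Proof of Theorem \ref{thm:N}}\label{sec:N}

Let $\beta_j=\alpha_j\Gamma_j$. After a translation of the plane and a relabeling, we may assume that $0<|z_1(0)|<\dots<|z_N(0)|$. For $t\in[0,1]$ we set
$$r=\sqrt t+|\sigma|,\qquad d=\min(1,r).$$
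The following lemma, proved in Section \ref{sec:tech}, gives a collision in the absence of interaction.

\begin{lemma}\label{lem:free}
There are solutions $W_j\in1+C([0,1],H^1)$ of $i\dt W_j+\beta_j\ds^2W_j=0$ such that $|W_j|\leq Cd$, $|\ds W_j|\leq C$ and
$$|z_j(0)W_j-z_k(0)W_k|\geq cd\qquad\text{for }j\neq k.$$
\end{lemma}

We look for $\Psi_j(t,\sigma)=\Phi_j(t/\eps^2,\sigma/\eps)$, with
$$\Phi_j(t,\sigma)=z_j(\eps^2t)+z_j(0)(W_j(t,\sigma)-1)+R_j(t,\sigma).$$
Let $\mathcal F_j(\Phi)=\sum_{k\neq j}\Gamma_k/(\overline{\Phi}_j-\overline{\Phi}_k)$ and $\mathcal N_j(R)=\mathcal F_j(\Phi)-\mathcal F_j(z(\eps^2t))$. Then $\Psi$ solves \eqref{KMD} provided that
\begin{equation}\label{fixed}
R_j(t)=i\eps^2\int_0^te^{i\beta_j(t-t')\ds^2}\mathcal N_j(R)(t')\,dt'.
\end{equation}
We work in the ball $B$ of those $R\in C([0,1],H^1)^N$ for which
$$\|R\|_Y:=\sup_{0<t\leq1}\big(t^{-3/4}\|R(t)\|+t^{-1/4}\|\ds R(t)\|\big)\leq\kappa.$$
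By the Gagliardo--Nirenberg inequality, $|R|\leq\sqrt t\,\|R\|_Y\leq d\|R\|_Y$. Also $|z(\eps^2t)-z(0)|\leq C\eps^2d$. Hence, for a small fixed $\kappa$ and all small $\eps$,
\begin{equation}\label{sep}
cd\leq|\Phi_j-\Phi_k|\leq Cd\qquad\text{for }R\in B,\ j\neq k.
\end{equation}
As $B$ is convex, we deduce for $R,\tilde R\in B$ the pointwise bounds
\begin{align*}
|\mathcal N(R)|&\leq Cd^{-1}(|W-1|+|R|),\\
|\ds\mathcal N(R)|&\leq Cd^{-2}(|\ds W|+|\ds R|),\\
|\mathcal N(R)-\mathcal N(\tilde R)|&\leq Cd^{-2}|R-\tilde R|,\\
|\ds(\mathcal N(R)-\mathcal N(\tilde R))|&\leq Cd^{-2}|\ds(R-\tilde R)|\\
&\quad+Cd^{-2}(|\ds W|+|\ds R|+|\ds\tilde R|)\|R-\tilde R\|_Y.
\end{align*}
For the terms containing $W-1$ or $\ds W$, which are bounded in $L^2\cap L^\infty$, we use
$$\|d^{-n}\phi\|\leq\|\phi\|+Ct^{\frac14-\frac n2}\|\phi\|_{L^\infty},\qquad n=1,2.$$
For the other terms we use $d\geq\sqrt t$. This gives
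$$\|\mathcal N(R)\|\leq Ct^{-1/4},\qquad\|\ds\mathcal N(R)\|\leq Ct^{-3/4},$$
and the same bounds for $\mathcal N(R)-\mathcal N(\tilde R)$ with an additional factor $\|R-\tilde R\|_Y$. So the right-hand side of \eqref{fixed} has $Y$-norm and Lipschitz constant at most $C\eps^2$ on $B$. For small $\eps$ it has a fixed point, and \eqref{sep} is the estimate of the theorem. \qed

\section{Technical estimates: proofs of Lemmas \ref{lem:end}, \ref{lem:packet}, \ref{lem:sum} and \ref{lem:free}}\label{sec:tech}

\subsection{Proof of Lemma \ref{lem:end}}
Here the constants depend on the solution. We fix a decomposition and set
$$X=\|\ds Z\|,\quad A=1+\|U\|^2,\quad g=2+\int Q(U),\quad G(t)=1+\int_0^tg.$$
We first prove that $X\in L^8(0,T^*)$.

We have $K_*\leq J-I/2-2E\leq X^2/2-2E$. Multiplying \eqref{virial} by $e^{-3t/2}$ and integrating, we get
\begin{equation}\label{GX}
G\leq C(1+X^2).
\end{equation}
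Where $U\leq1/2$ we have $F(U)\leq U^2$. The set $\{U>1/2\}$ has measure at most $4\|U\|^2$, and on this set \eqref{Q} gives
$$F(U)\leq\log(CQ(U))\leq\log(Cg)+Q(U)/g.$$
Conservation of energy therefore yields
\begin{equation}\label{XA}
A'\leq X^2\leq C_1A\log g.
\end{equation}
Choose $t_0\in[0,T^*)$ with $C_1(T^*-t_0)\leq1/2$, and let $t\in[t_0,T^*)$. Since $\log g(t')\leq\log G(t)+g(t')/G(t)$, we have
$$\log\frac{A(t)}{A(t_0)}\leq C_1\int_{t_0}^t\log g\leq\frac12\log G(t)+C_1.$$
So $A\leq CG^{1/2}$. By \eqref{GX} and \eqref{XA}, $G\leq CG^{1/2}\log g$. Hence $G\leq C\log^2g$ and $X^2\leq C\log^2g$. Consequently
$$X^8\leq C\frac{\log^{12}g}{G^2}\leq C\frac{G'}{G^2},$$
which is integrable on $[t_0,T^*)$.

For $j\geq0$, let $P_j$ be the Fourier projection on $2^j\leq|\xi|<2^{j+1}$ and let $y_j=\|P_jU\|^2$. Then $y_j\leq4^{-j}X^2$ and $|y_j'|=2|\int P_j\ds U\,P_j\ds V|\leq X^2$. Thus $|(y_j^4)'|\leq4\cdot4^{-3j}X^8$, and $y_j^4\leq C4^{-3j}$ on $[0,T^*)$. By Bernstein's inequality,
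$$\sup_{t<T^*}\|P_jU(t)\|_{L^\infty}\leq C2^{j/2}2^{-3j/4}=C2^{-j/4},$$
which is summable in $j$. On the other hand $\dt U\in L^1((0,T^*),H^{-1})$, so each truncation of $U(t)$ to bounded frequencies converges uniformly as $t\to T^*$. It follows that $U(t)$ converges uniformly, to a continuous function vanishing at infinity. By \eqref{alt}, its maximum is $1$. \qed

\subsection{Proof of Lemma \ref{lem:packet}}
We drop the tildes. Fix a real nonzero $\chi\in C_c^\infty(-1,1)$. For a small constant $\theta>0$, independent of $\eta$ and $\tau$, we set
$$\eps=\theta e^{-\tau/2},\qquad\ell=\frac{\eta^2}{\eps^2},\qquad w_0=\eps\chi\Big(\frac\sigma\ell\Big)\sin(\xi_0\sigma),\qquad U_0=V_0=\ds w_0.$$
For fixed $\eta$ we have $\eps\to0$ and $\tau/\ell\to0$ as $\tau\to\infty$. Since $\xi_0^2=1/2$, for large $\tau$
\begin{equation}\label{data}
\|U_0\|\geq c\eta,\qquad\|w_0\|_{H^{s+1}}\leq C_s\eta,\qquad\Big\|\ds^2w_0+\frac{w_0}2\Big\|_{H^1}\leq\frac{C\eta}\ell.
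\end{equation}

\medskip
\textbullet\ \textbf{The initial value of $K$.} The function $U_0$ is supported in $(-\ell,\ell)$, where it equals $\eps\xi_0\chi(\sigma/\ell)\cos(\xi_0\sigma)+O(\eps/\ell)$. So $\int U_0^4\geq c\eps^4\ell=c\eps^2\eta^2$. As $\cos^3$ has a bounded primitive, an integration by parts gives $\int U_0^3=O(\eps^3)$. For small $|x|$ we have $2F(x)-x^2\geq\frac23x^3+\frac14x^4$. Therefore, for large $\tau$,
$$K(0)\geq c\eps^2\eta^2-C\eps^3-C\eps^4\eta^{-2}>0.$$

\medskip
\textbullet\ \textbf{Evolution up to time $\tau$.} We use the usual bootstrap from linear to nonlinear instability, as in \cite{GS}. In Fourier variables, \eqref{eqZ} reads
$$\dt\binom{\hat U}{\hat V}=L\binom{\hat U}{\hat V}+\binom0{\widehat{Uf(U)}},\qquad L=\begin{pmatrix}0&\xi^2\\1-\xi^2&0\end{pmatrix}.$$
The symmetric part of $L$ has norm $1/2$, so $|e^{tL}|\leq e^{t/2}$ for $t\geq0$. Let $m(t)=\int(|\hat U|^2+|\hat V|^2)^{1/2}d\xi$. This function is continuous, $\|U\|_{L^\infty}\leq m$, and $m(0)\leq C_2\eps$. When $m\leq1/2$, the series $Uf(U)=\sum_{j\geq2}U^j$ gives $\|\widehat{Uf(U)}\|_{L^1}\leq2m^2$.

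Assume $32C_2\theta\leq1$. As long as $t\leq\tau$ and $m(t)\leq2C_2\eps e^{t/2}$, Duhamel's formula gives
$$m(t)\leq C_2\eps e^{t/2}+16C_2^2\eps^2e^t\leq\tfrac32C_2\eps e^{t/2}.$$
By continuity and \eqref{alt}, the solution exists on $[0,\tau]$, and $|U|\leq2C_2\eps e^{t/2}\leq1/2$ there.

We then have $\|Uf(U)\|\leq C\eps e^{t/2}\|Z\|$, and Gronwall's lemma gives $\|Z(t)\|\leq C\eta e^{t/2}$. Since $I'=2\int UV\leq\|Z\|^2$, we get $I(\tau)\leq Ce^\tau$. Next, $(L-\frac12)\binom11=(\xi^2-\frac12)\binom1{-1}$. So Duhamel's formula and \eqref{data} yield
$$\|Z(t)-e^{t/2}Z_0\|\leq C\Big(\theta+\frac\tau\ell\Big)\eta e^{t/2}\leq\frac12e^{t/2}\|U_0\|$$
if $\theta$ is fixed small enough and $\tau$ is large. Thus $\|U(t)\|_{L^2(-\ell,\ell)}\geq c\eta e^{t/2}$. By \eqref{Q} and the Cauchy--Schwarz inequality, $\int Q(U)\geq c\eta^4e^{2t}/\ell$. Finally $K_*=K$ stays positive by \eqref{virial}, and
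$$K(\tau)\geq\frac12\int_0^\tau\!\!\int Q(U)\geq\frac{c\eta^4e^{2\tau}}\ell=c\theta^2\eta^2e^\tau.$$
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:sum}}
Let $a=U$ and $b=\tilde U(\cdot,\cdot-R)$. Both trajectories are compact in $H^1$. Hence, uniformly on $[0,\tau]$, $\|ab\|_{H^1}\to0$ as $R\to\infty$, and $1-a-b$ is bounded below by a positive constant for large $R$. The sum $Z+\tilde Z(\cdot,\cdot-R)$ solves \eqref{eqZ} up to the error
$$f(a+b)-f(a)-f(b)=\frac{ab\,(2-a-b)}{(1-a)(1-b)(1-a-b)},$$
which tends to $0$ in $C([0,\tau],H^1)$. By the Lipschitz property of $f$ and Gronwall's lemma, $Z^R$ exists on $[0,\tau]$ and differs from this sum by $o(1)$ in $C([0,\tau],H^1)$. By \eqref{w}, $w^R-w-\tilde w(\cdot,\cdot-R)\to0$ in $L^2$. In the quadratic parts of $I$, $J$ and $E$ the cross terms tend to $0$. For the remaining term, $|F(a+b)-F(a)-F(b)|\leq C|ab|$ and $\int|ab|\to0$. \qed

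\subsection{Proof of Lemma \ref{lem:free}}
For $\ell>0$, consider the free Gaussian
$$\gamma_\ell(t,\sigma)=\Big(1+\frac{4it}{\ell^2}\Big)^{-1/2}\exp\Big(-\frac{\sigma^2}{\ell^2+4it}\Big).$$
We have $|\gamma_1|=(1+16t^2)^{-1/4}e^{-\sigma^2/(1+16t^2)}$ and $|1-\gamma_1|\leq C(|t|+\sigma^2)$. By scaling, $\gamma_\ell$ evaluated at $(\beta_jt,\sigma)$ satisfies
\begin{equation}\label{gauss}
|\gamma_\ell|\leq\min\big(1,C(\ell/r)^{1/2}\big),\qquad|1-\gamma_\ell|\leq C(r/\ell)^2.
\end{equation}
For small $p,\ell_0\in(0,1)$ and $p_j=p/j$, we define
$$\Pi_j(\ell)=\min\big(1,\ell^{p_j},\ell_0^{p_j-1}\ell\big),\qquad W_j=\int_0^\infty\big(1-\gamma_\ell(\beta_jt,\sigma)\big)\Pi_j'(\ell)\,d\ell.$$
The function $\Pi_j$ is concave, and $\Pi_j'$ is a bounded probability density on $(0,1)$.

\medskip
\textbullet\ \textbf{Regularity.} Since $\|\gamma_\ell\|_{H^1}\leq C\ell^{-1/2}$ for $\ell\leq1$, $W_j-1$ is a free solution in $H^1$. For $\ell^2\leq4|t|$ we have $|\ds\gamma_\ell(t,\sigma)|\leq|t|^{-1/2}$. For $\ell^2\geq4|t|$ we have $|\ds\gamma_\ell(t,\sigma)|\leq2|\sigma|\ell^{-2}e^{-\sigma^2/(2\ell^2)}$. Hence $\int_0^\infty|\ds\gamma_\ell|\,d\ell\leq C$, and $\ds W_j$ is bounded.

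\medskip
\textbullet\ \textbf{Size.} In this step the constants do not depend on $p$ and $\ell_0$. By \eqref{gauss}, $\re(1-\gamma_\ell)\geq0$ for all $\ell$, and $\re(1-\gamma_\ell)\geq1/2$ for $\ell\leq cr$. Also,
\begin{equation}\label{err}
|W_j-\Pi_j(r)|\leq C\int_0^r\Big(\frac\ell r\Big)^{1/2}\Pi_j'(\ell)\,d\ell+C\int_r^\infty\Big(\frac r\ell\Big)^2\Pi_j'(\ell)\,d\ell.
\end{equation}
By concavity, $\Pi_j(cr)\geq c\Pi_j(r)$ for $c\leq1$, and $\Pi_j'(\ell)\leq\Pi_j(r)/r$ for $\ell\geq r$. So
\begin{equation}\label{size}
c\Pi_j(r)\leq|W_j|\leq C\Pi_j(r).
\end{equation}
Now let $r\geq\sqrt{\ell_0}$. The range $\ell\leq\ell_0$ contributes at most $C\ell_0^{1/4}\Pi_j(r)$ to \eqref{err}. For $\ell>\ell_0$ we have $\Pi_j'(\ell)\leq p\Pi_j(\ell)/\ell\leq p\Pi_j(r)/\min(\ell,r)$. Therefore
\begin{equation}\label{close}
|W_j-\Pi_j(r)|\leq C(p+\ell_0^{1/4})\Pi_j(r)\qquad\text{for }r\geq\sqrt{\ell_0}.
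\end{equation}

\medskip
\textbullet\ \textbf{Separation.} Let $j<k$, so that $\Pi_j\leq\Pi_k$ and $|z_j(0)|<|z_k(0)|$. If $p$ and $\ell_0$ are small, \eqref{close} gives
$$|z_k(0)W_k|-|z_j(0)W_j|\geq c\Pi_k(r)\qquad\text{for }r\geq\sqrt{\ell_0}.$$
For $r\leq\sqrt{\ell_0}$ we have $\Pi_j(r)\leq\ell_0^{(p_j-p_k)/2}\Pi_k(r)$. With $p$ fixed, we decrease $\ell_0$, and the same inequality follows from \eqref{size}. Since $d\leq\Pi_k(r)\leq d/\ell_0$ for every $k$, the lemma is proved. \qed

\end{document}
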